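\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sys}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\err}{\mathrm{err}}

\title{Hypergraph Edge Deletion is Hard up to the Removal Lemma Bound}
\author{Claude}
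\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family $\F$ of $k$-graphs, let $\rem_\F(G)$ be the least number of edge deletions that make $G$ $\F$-free. Gishboliner, Levanzov and Shapira proved that if $\F$ is finite and has no $k$-partite member, then it is NP-hard to approximate $\rem_\F(G)$ within $N^{k-\delta}$ on $N$-vertex inputs. We show that for each such family, the problem remains NP-hard for an error of $N^{k-o(1)}$, namely $N^ke^{-c\sqrt{\log N}}$ with any fixed $c>0$. For $k=2$ this strengthens the theorem of Alon, Shapira and Sudakov for all finite families.

The resemblance to Behrend's bound has a reason. Under a circuit lower bound hypothesis, we prove that for every such $\F$, the best relative error attainable in subexponential time is given by the optimal bound in the $\F$-removal lemma, up to polynomial changes in the parameters and a power of $\log N$. In particular, our hardness result is optimal for $\F$ exactly when the $\F$-removal lemma holds with Behrend-type bounds.
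\end{abstract}

\section{Introduction}

An edge modification problem asks how many edges of an input graph must be changed in order to obtain a prescribed property. Yannakakis \cite{Y} proposed to look for hardness results that cover large classes of such problems at once. This paper deals with properties defined by forbidden subgraphs, and with the accuracy to which the corresponding problems can be solved.

A \emph{$k$-graph} is a hypergraph whose edges all have size $k$, where $k\ge2$. It is \emph{$k$-partite} if its vertices can be $k$-colored so that each edge receives all colors. For a nonempty family $\F$ of $k$-graphs, $\rem_\F(G)$ denotes the least number of edges that must be deleted from $G$ so that no copy of a member of $\F$ remains. The following theorem is due to Alon, Shapira and Sudakov \cite{ASS} for $k=2$, in which case $\F$ may also be infinite. For general $k$ it is the main result of Gishboliner, Levanzov and Shapira \cite{GLS}, who were addressing a conjecture of Ailon and Alon \cite{AA}.

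\begin{theorem}[\cite{ASS,GLS}]\label{thm:old}
If $\F$ is a finite family of non-$k$-partite $k$-graphs and $\delta>0$, then approximating $\rem_\F(G)$ within $N^{k-\delta}$ on $N$-vertex inputs is NP-hard.
\end{theorem}

Since then, Gishboliner and Honest \cite{GH} have completed the classification of the exact problem for a single forbidden graph, and the case $k=2$ of Theorem \ref{thm:old} has been extended to generalized Tur\'an problems \cite{CHLMX,GLS2}. In these hardness results the error is smaller than the trivial bound by a power of $N$. On the other hand, an error of $\eps N^k$ is attainable in polynomial time for each fixed $\eps>0$ (see \cite{ASS} and Proposition \ref{prop:alg} below). Our main result shows that hardness extends into the intermediate range $N^{k-o(1)}$, for every family covered by Theorem \ref{thm:old}.

\begin{theorem}\label{thm:main}
If $\F$ is a finite family of non-$k$-partite $k$-graphs and $c>0$, then approximating $\rem_\F(G)$ within
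$N^k e^{-c\sqrt{\log N}}$
on $N$-vertex inputs is NP-hard.
\end{theorem}

Let us explain why this needs a different kind of reduction. The proof in \cite{GLS} blows up an $n$-vertex instance of the exact problem, so its relative gap is about $n^{-k}$, which is polynomially small. The proof in \cite{ASS} goes through the distance to $r$-colorability, and for such problems the analogue of Theorem \ref{thm:main} should be false. Indeed, Max-Cut can be approximated within $\eps N^2$ in time $N^{\poly(1/\eps)}$ \cite{AKK}, and hence within $N^{2-o(1)}$ in time $2^{N^{o(1)}}$. Thus, unless SAT has subexponential algorithms, the family of all odd cycles shows that finiteness cannot be dropped from Theorem \ref{thm:main}.

We next ask for the optimal error for a given $\F$. Let $\den(F,G)$ be the probability that a random map $V(F)\to V(G)$ sends edges to edges, and put
\[
\eps_\F(q)=\sup\left\{\frac{\rem_\F(G)}{|V(G)|^k}\;:\;\den(F,G)\le \frac1q\text{ for all }F\in\F\right\}.
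\]
The hypergraph removal lemma \cite{Gowers,NRS,RSk} states that $\eps_\F(q)\to0$ as $q\to\infty$. Finding the rate of decay is a famous open problem. For the triangle, Ruzsa and Szemer\'edi \cite{RS} used Behrend's construction \cite{Behrend} to show that $\eps_{K_3}(q)\ge e^{-O(\sqrt{\log q})}$, and only the implied constant has been improved since. Upper bounds on $\eps_\F$ give algorithms.

\begin{proposition}\label{prop:alg}
For every finite family $\F$ of non-$k$-partite $k$-graphs there is $C$ such that, given an $N$-vertex $G$ and an integer $q\ge2$, one can approximate $\rem_\F(G)$ within $(\eps_\F(q)+1/q)N^k$ in time $N^{q^C}$.
\end{proposition}

The principle behind this proposition is known. Hoppen et al.\ \cite{HKLLS} estimated the distance to a monotone graph property using its removal lemma, and Carenini and Seth \cite{CS} showed that testing implies distance estimation with polynomial loss. We include a short proof of the form that we need.

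Our second theorem is a converse: \emph{every} efficient algorithm yields a removal lemma of comparable strength. Since the hypergraphs that determine $\eps_\F$ are unknown, our reduction receives them as advice. We therefore use the following weak non-uniform version of the Exponential Time Hypothesis.
\begin{itemize}
\item[(H)] There is $\kappa_0>0$ such that for all large $m$, SAT on inputs of length $m$ requires circuits of size $2^{m^{\kappa_0}}$.
\end{itemize}

\begin{theorem}\label{thm:converse}
Assume \textup{(H)}. For every finite family $\F$ of non-$k$-partite $k$-graphs there is $\kappa>0$ with the following property. Suppose that an algorithm runs in time $O(2^{N^\kappa})$ and approximates $\rem_\F(G)$ within $\err(N)\cdot N^k$. Then for every large $q$ there is $N\ge q$ with
\[
\err(N)\ge\left(\frac{\eps_\F(q)}{\log N}\right)^{30k+25}.
\]
For polynomial-time algorithms, it suffices to assume that the circuit size of SAT exceeds each fixed polynomial for all large $m$.
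\end{theorem}

So in time $2^{N^\kappa}$ one can attain relative error $\eps_\F(N^{\Omega(1)})+N^{-\Omega(1)}$, and one cannot beat $(\eps_\F(N)/\log N)^{O(1)}$. For bounds of Behrend type the two statements match.

\begin{corollary}\label{cor:equiv}
Assume \textup{(H)}, let $\F$ be as above, and let $0<\theta\le1/2$. The following are equivalent.
\begin{enumerate}
\item $\eps_\F(q)\le e^{-\Omega((\log q)^\theta)}$.
\item For every $\kappa>0$ there is $c>0$ such that $\rem_\F(G)$ can be approximated within $N^ke^{-c(\log N)^\theta}$ in time $O(2^{N^\kappa})$.
\end{enumerate}
\end{corollary}

Indeed, Item 1 implies Item 2 by Proposition \ref{prop:alg} with $q$ a small power of $N$. Conversely, Item 2 and Theorem \ref{thm:converse} give $\eps_\F(q)\le\sup_{N\ge q}\log N\cdot e^{-\Omega((\log N)^\theta)}$, which is Item 1. Taking $\theta=1/2$, we see that under (H) one cannot replace $c$ by $o(1)$ in Theorem \ref{thm:main} without beating the Ruzsa--Szemer\'edi bound.

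We do not know whether the factor $\log N$ in Theorem \ref{thm:converse} can be removed. It matters only when $\eps_\F(q)$ is not bounded by a negative power of $\log q$. A similar loss occurs in the comparison, due to Fox and Zhao \cite{FZ}, of the triangle removal lemma with the $(6,3)$-theorem.

\subsection{Overview of proofs}

We follow \cite{GLS} in working with partite inputs, in restricting a core of a member of $\F$ to a subset of its vertices, and in returning to $\rem_\F$ through a blowup. Unlike there, no step may lose a power of $N$ in the relative gap.

The main new tool is a dense \emph{switching gadget}. It takes several partite hypergraphs with a common part $V_i$ and makes each vertex of $V_i$ choose a bit. The bit determines in which of the hypergraphs the vertex is switched off. We encode an edge $uu'$ of a Max-Cut instance by making $u$ and $u'$ clones of one vertex $v$, with opposite switches. If the edge is uncut then $v$ appears once, and if it is cut then $v$ appears twice or not at all. The deletion cost is a concave function of the multiplicities, so cutting edges is profitable. In a Ruzsa--Szemer\'edi hypergraph the profit is proportional to the density, and this gives Theorem \ref{thm:main}.

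For Theorem \ref{thm:converse} we only have some hypergraph that is far from $\F$-free but has few copies of members of $\F$. A small sample of it has no copies, so at some scale, halving the sample lowers the expected deletion cost noticeably. Halving amounts to changing multiplicities from $1$ to $0$ or $2$ at random, which is just what cutting edges does. A randomized version of the first reduction therefore works for this hypergraph.

\subsection{Paper organization}

Section \ref{sec:main} proves Theorem \ref{thm:main}, except for the construction of the switching gadget, which occupies Section \ref{sec:switch}. Section \ref{sec:converse} proves Theorem \ref{thm:converse}, and the appendix proves Proposition \ref{prop:alg}. The family $\F$ is fixed throughout, and all constants may depend on it.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $F\to F'$ if there is a homomorphism from $F$ to $F'$. The \emph{core} of $F$ is a smallest subgraph $L$ with $F\to L$. Every homomorphism from a core to itself is an automorphism. Call $F\in\F$ \emph{minimal} if $F'\to F$ implies $F\to F'$ for all $F'\in\F$, and call its core a \emph{minimal core}. As $\F$ is finite, every $F'\in\F$ satisfies $F\to F'$ for some minimal $F$. A minimal core is not $k$-partite and has no isolated vertices.

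A \emph{pattern} $H$ is a nonempty finite family of nonempty finite sets, called edges, none of which contains another. Their union is denoted by $V(H)$. For nonempty $S\subseteq V(H)$, the \emph{trace} $H[S]$ is the pattern formed by the maximal members of $\{e\cap S:e\in H\}$. A \emph{separation} of $H$ is a partition $V(H)=A\cup S\cup B$ such that $A,B\neq\emptyset$, no edge meets both $A$ and $B$, and $S$ is a (possibly empty) subset of an edge. A pattern is \emph{prime} if it has at least two edges and no separation. Let $\HH$ be the finite set of prime traces of minimal cores.

An \emph{$H$-graph} $R$ consists of nonempty finite \emph{parts} $V_j$ for $j\in V(H)$, and of sets $R_e\subseteq V_e$ for $e\in H$. Here $V_S=\prod_{j\in S}V_j$, and we put $V=V_{V(H)}$. The members of $R_e$ are the edges of \emph{class} $e$. A \emph{copy} in $R$ is a tuple $x\in V$ whose restriction $x_e$ lies in $R_e$ for every $e\in H$. A \emph{cover} is a set of edges that contains an edge of every copy. An edge of class $e$ costs $1/|V_e|$, and $\tau(R)\in[0,1]$ is the least cost of a cover. When $H$ is a $k$-graph, we also view $R$ as a $k$-graph on the disjoint union of its parts.

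\subsection{The Three Key Lemmas}

The first lemma lets us use weights. An $H$-graph $\Gamma$ is \emph{$(K,M)$-weighted} if each part is divided into at most $K$ nonempty \emph{blocks}, and each cell $g$ has a weight $\omega(g)\in\{1,\dots,M\}$. Here a \emph{cell} is a product, over $j$ in some $e\in H$, of one block of $V_j$. An edge in the cell $g$ now costs $\omega(g)/|g|$, and $\tau_\omega(\Gamma)$ is the least cost of a cover.

\begin{lemma}\label{lem:weights}
Let $H$ be a trace of a minimal core and let $K\ge1$. There is $C$ such that the following holds. Let $\Gamma$ be a $(K,M)$-weighted $H$-graph, let $n\ge2$ be an upper bound on $M$ and on the part sizes, and let $N\ge n^C$. In time $\poly(N)$ one can compute an $N$-vertex $k$-graph $G$ and a rational $B\ge N^k/(CM)$ such that $|\rem_\F(G)/B-\tau_\omega(\Gamma)|\le1/n$.
\end{lemma}

\begin{proof}
Write $H=L[S]$, where $L$ is the core of a minimal $F\in\F$. Put $\ell=|V(L)|$ and $M'=K^kM$.

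\emph{Step 1: passing from $H$ to $L$.} Add a one-vertex part for each $j\in V(L)\setminus S$. For each $e\in H$ choose $\hat e\in L$ with $\hat e\cap S=e$, and regard the edges of class $e$ as edges of class $\hat e$. For every remaining $a\in L$, make all tuples in $V_a$ edges and give their cells weight $M'$. The copies are unchanged. Suppose that a cover contains an edge $y$ of such a class $a$, lying in the cell $g$. Choose $e\in H$ containing $a\cap S$, and replace $y$ by all edges of class $\hat e$ that agree with $y$ on $a\cap S$. They lie in at most $K^k$ cells, and cost at most $M/|g|$ in total in each. We obtain a cover of no larger cost, so $\tau_\omega$ is unchanged.

\emph{Step 2: removing the weights.} Add blocks of isolated vertices until every part has exactly $K$ blocks. Then clone the vertices of each block equally often, so that all blocks have the same size $\poly(n)$. This preserves $\tau_\omega$. Indeed, a cover lifts to a cover of the same cost. Conversely, restricting a cover to one random clone of each vertex gives a cover of the same expected cost.

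Let $\Xi$ be the set of functions from cells to $\Z_{M'}$. There are $O(1)$ cells, so $|\Xi|=\poly(n)$. Form an $L$-graph $G_0$ by replacing each vertex $v$ by $\{v\}\times\Xi$, and each edge $(v_j)_{j\in e}$ in a cell $g$ by those tuples $(v_j,\xi_j)_{j\in e}$ that satisfy
\begin{equation}\label{eq:xi}
\sum_{j\in e}\xi_j(g)\in\{1,\dots,\omega(g)\}\pmod{M'}.
\end{equation}
The parts of $G_0$ have a common size $n_0=\poly(n)$. We claim that $\tau(G_0)=\tau_\omega(\Gamma)/(K^kM')$. The lifts of an edge have total cost $1/(K^kM')$ times its weighted cost, which gives the upper bound. For the lower bound, choose one $\xi\in\Xi$ for each block, uniformly subject to \eqref{eq:xi} holding for all cells. This selects an isomorphic image of the weighted $L$-graph in $G_0$. The condition for a cell $g'$ concerns only the coordinate $g'$, and if $g'\ne g$ then it involves a block not used by $g$. Hence each edge in $g$ is mapped to a uniformly random one of its lifts. Restricting a cover of $G_0$ to the image and taking expectations proves the claim.

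\emph{Step 3: passing from $L$ to $\F$.} This is the blowup argument of \cite{GLS}. Put $b=\lfloor N/(\ell n_0)\rfloor$. Obtain $G$ from $G_0$ by replacing each vertex by $b$ clones and adding isolated vertices up to a total of $N$.

Delete from $G$ the lift of an optimal cover of $G_0$, and suppose that the resulting $G'$ contains some $F'\in\F$. Then $F'\to G'\to L\to F$, so minimality gives $L\to F'\to G'$. The composition $L\to G'\to L$ is an automorphism, so $G'$ has a copy in the sense of $L$-graphs, a contradiction. Thus $\rem_\F(G)\le(bn_0)^k\tau(G_0)$.

Now let $G-W$ be $\F$-free. Fix a vertex in each part of $G_0$. The copies in $G-W$ on the clones of these vertices form an $\ell$-partite $\ell$-graph. It has no complete $\ell$-partite subgraph with parts of size $|V(F)|$, as this would put $F$ in $G-W$. By Erd\H{o}s's theorem \cite{Erdos}, it therefore has $O(b^{\ell-c_0})$ edges for some $c_0=c_0(F)>0$. Choose a random clone of each vertex of $G_0$. With probability $1-O(n_0^\ell b^{-c_0})$, the restriction of $W$ to these clones is a cover of $G_0$. Its expected cost is $|W|/(bn_0)^k$, so
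\[
\rem_\F(G)/(bn_0)^k\ge\tau(G_0)-O(n_0^\ell b^{-c_0}).
\]
The lemma follows with $B=(bn_0)^k/(K^kM')$ and $C$ large.
\end{proof}

We now describe switching. Fix $H\in\HH$ and $i\in V(H)$, and let $D=D(i)$ be the intersection of the edges of $H$ that contain $i$. The elements of $V_D$ are called \emph{ports}. An edge $y$ whose class contains $i$ \emph{passes through} the port $y_D$, and a copy $x$ passes through $x_D$. In the proof of Theorem \ref{thm:main} we will have $D=\{i\}$, so that ports are just the vertices of $V_i$. For an integer $M\ge1$, define $\cost^M$ and $\tau^M$ by making the edges whose class contains $i$ more expensive by a factor of $M$.

A \emph{switching system} $\Sys$ consists of an integer $M$, of $H$-graphs $R_1,\dots,R_T$ with the same parts, and of maps $\sigma_1,\dots,\sigma_T:V_D\to\{0,1,*\}$. Given $z:V_D\to\{0,1\}$, a port $p$ is \emph{off} in $R_t$ if $z(p)=\sigma_t(p)$, and is \emph{on} otherwise. Let $R_t^z$ be $R_t$ without the edges that pass through ports that are off, and set
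\[
\val(\Sys)=\min_z\frac1T\sum_{t=1}^T\tau^M(R_t^z).
\]
The second key lemma is proved in Section \ref{sec:switch}.

\begin{lemma}\label{lem:switch}
There is $K=K(H)$ such that from a switching system $\Sys$ one can compute, in polynomial time, a $(K,M(3T)^k)$-weighted $H$-graph $\Gamma$ and a rational $A$ with $\tau_\omega(\Gamma)=A+\val(\Sys)/3$.
\end{lemma}

Applying Lemma \ref{lem:weights} to this $\Gamma$ gives the statement that we use in both reductions.

\begin{corollary}\label{cor:switch}
There is $C$ such that the following holds. Let $\Sys$ be a switching system, let $n\ge2$ be an upper bound on $M$, $T$ and the part sizes, and let $N\ge n^C$. In time $\poly(N)$ one can construct an $N$-vertex $k$-graph $G$, and convert any approximation of $\rem_\F(G)$ within $\eps N^k$ into an approximation of $\val(\Sys)$ within $CMT^k\eps+1/n$.
\end{corollary}

The third lemma supplies the hypergraphs that we will switch. It is a variant of the constructions in \cite{RS,GS}, and the division into cycles and simplices is taken from \cite{GLS}.

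\begin{lemma}\label{lem:RS}
There are $m\ge2$, an $m$-uniform $H\in\HH$, and a vertex $i$ of $H$ that satisfies $D(i)=\{i\}$ and is missed by some edge, such that the following holds. For all large $n$ one can construct in time $\poly(n)$ an $H$-graph $R$ with all parts equal to $\Z_n$, in which the copies are pairwise edge-disjoint and each vertex of $V_i$ lies in exactly $\beta n^{m-1}$ copies, where $\beta\ge e^{-O(\sqrt{\log n})}$.
\end{lemma}

\begin{proof}
Let $L$ be a minimal core, and join two of its vertices if they lie in a common edge. The resulting graph is not $k$-colorable. If it has an induced cycle of length at least $4$, then the trace of $L$ on this cycle is the cycle itself. Otherwise the graph is chordal, hence perfect, so it has a clique of size $k+1$. Take a minimal subset of this clique that lies in no edge of $L$. It has size $h\ge3$, and the trace on it consists of all its $(h-1)$-subsets. In both cases the trace $H$ is prime, and each of its vertices has the required properties. Write $V(H)=[h]$ and take $i=1$.

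For fixed $r\ge3$, Behrend's construction \cite{Behrend} gives in time $\poly(n)$ a set of integers $S_r\subseteq[1,n/r]$ of size $ne^{-O(\sqrt{\log n})}$ in which $a_1+\dots+a_{r-1}=(r-1)a_r$ has only constant solutions. The same is then true modulo $n$.

If $H$ is the cycle $1,\dots,h$, define $R$ by the conditions $x_{j+1}-x_j\in S_h$ for $j<h$ and $x_h-x_1\in\{(h-1)a:a\in S_h\}$. The copies are the progressions with common difference in $S_h$, and each is determined by any of its edges. So we may take $\beta=|S_h|/n$.

In the other case let $f_j(x)=\sum_{l=1}^h(l-j)x_l$, which does not involve $x_j$. Define the edges of class $[h]\setminus\{j\}$ by $f_j(x)\in S_3$. We have $f_1+f_3=2f_2$ and $f_j-f_{j+1}=\sum_lx_l$. Hence $x$ is a copy if and only if $\sum_lx_l=0$ and $f_2(x)\in S_3$. Any $h-1$ coordinates determine a copy. Given $x_1,x_4,\dots,x_h$, there are $|S_3|$ choices for $x_3$ and then one for $x_2$. So we may take $\beta=|S_3|/n$.
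\end{proof}

\subsection{Putting Everything Together}

Let $\mc(X)$ be the largest fraction of the edges of a graph $X$ that lie in a cut. We reduce from the following problem, in which we may assume that $X$ has no isolated vertices. Parallel edges would do no harm.

\begin{theorem}[Berman and Karpinski \cite{BK}]\label{thm:BK}
There are constants $0<\alpha_0<\alpha_1<1$ such that it is NP-hard to distinguish $\mc(X)\le\alpha_0$ from $\mc(X)\ge\alpha_1$ for graphs $X$ of maximum degree at most $3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be such a graph with vertex set $\Z_n$, so that $e(X)\ge n/2$, and take $H,i,R,\beta$ from Lemma \ref{lem:RS}. Greedily split $E(X)$ into five matchings. Orient each of them, and also take its reverse. This gives $T=10$ oriented matchings that together contain each orientation of each edge exactly once.

The $t$-th oriented matching defines $R_t$ and $\sigma_t$ as follows. The classes that avoid $i$ are as in $R$. For each arc $(u,u')$ of the matching, both $u$ and $u'$ become clones of the vertex $u\in V_i$ of $R$, and we set $\sigma_t(u)=0$ and $\sigma_t(u')=1$. The other vertices of $V_i$ are isolated and have $\sigma_t=*$. With $M=1$, this is a switching system $\Sys$.

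Fix $z:\Z_n\to\{0,1\}$, and let $n_t$ be the number of arcs of the $t$-th matching with an end that is on. Then $\tau(R_t^z)=\beta n_t/n$. Indeed, choosing one such end for each of these arcs gives $n_t\beta n^{m-1}$ edge-disjoint copies, and every edge costs $n^{-m}$. Conversely, their edges in a fixed class that avoids $i$ form a cover.

Both ends of $(u,u')$ are off exactly when $z(u)=0$ and $z(u')=1$. Hence $2e(X)-\sum_tn_t$ is the size of the cut defined by $z$, and
\[
\val(\Sys)=\frac{\beta\, e(X)}{10n}\,\bigl(2-\mc(X)\bigr).
\]
The two cases of Theorem \ref{thm:BK} thus give values that differ by at least $\beta(\alpha_1-\alpha_0)/20\ge e^{-O(\sqrt{\log n})}$.

Apply Corollary \ref{cor:switch} with $N=n^{C'}$, for a large integer $C'=C'(\F,c)$. An approximation of $\rem_\F(G)$ within $N^ke^{-c\sqrt{\log N}}$ determines $\val(\Sys)$ within $O(e^{-c\sqrt{C'\log n}})+1/n$. For large $n$ this is less than half of the gap, so it distinguishes the two cases. The reduction is deterministic and takes time $\poly(n)$.
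\end{proof}

\section{Proof of Lemma \ref{lem:switch}}\label{sec:switch}

Let $e_0,\dots,e_{r-1}$ be the edges of $H$ that contain $i$, with indices taken modulo $r$. We have $r\ge2$, since otherwise $e_0\setminus\{i\}$ would separate $i$ from $V(H)\setminus e_0$. So $D$ is a proper subset of $e_0$, and every edge of $H$ has a vertex outside $D$. Put $\ell=r|V(H)|$, and let $f_b=e_{2\ell+1+b}$ for $b\in\{0,1\}$. Note that $f_0\ne f_1$.

Our gadget will switch off a port $p$ with $\sigma_t(p)=b$ by forcing the deletion of the edges of class $f_b$ through $p$. Accordingly, let $J_t^z$ be the set of edges $y$ of $R_t$ that, for some $b$, have class $f_b$ and satisfy $\sigma_t(y_D)=z(y_D)=b$.

We first make the total cost of these deletions independent of $z$. For each $t\le T$ we add two $H$-graphs to the system. Let $\sigma_{T+t}=\sigma_t$, and let $R_{T+t}$ consist of the tuples $y\in V_{f_b}$ with $\sigma_t(y_D)=b$ that are \emph{not} edges of $R_t$, for $b=0,1$. Let $\sigma_{2T+t}$ be $\sigma_t$ with $0$ and $1$ exchanged, and let $R_{2T+t}$ consist of all $y\in V_{f_b}$ with $\sigma_{2T+t}(y_D)=b$. The new $H$-graphs have no copies, because no port carries edges of both classes $f_0$ and $f_1$. Whatever $z$ is, a port $p$ with $\sigma_t(p)\neq*$ contributes exactly $M/|V_D|$ to the total cost of $J_t^z$, $J_{T+t}^z$ and $J_{2T+t}^z$. Let $\rho$ be the fraction of pairs $(t,p)$ with $\sigma_t(p)\ne*$. From now on $t$ ranges over $[3T]$, and we have
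\begin{equation}\label{eq:balance}
\min_z\ \E_t\bigl[\cost^M(J_t^z)+\tau^M(R_t^z)\bigr]=\frac{M\rho+\val(\Sys)}3 .
\end{equation}

\paragraph{The vertices.}
Let $Q$ be the following graph, whose vertices and edges we call \emph{nodes} and \emph{links}. It has a \emph{hub} $o$ and \emph{terminals} $w_1,\dots,w_{3T}$. For each $t$ and each $b\in\{0,1\}$ it has a path $o=a_0,a_1,\dots,a_{2\ell+2}=w_t$ with new internal nodes, called the \emph{wire} $(t,b)$. The link $a_ma_{m+1}$ of this wire is labelled $e_{m+b}$. So the first label is $e_b$ and the last is $f_b$. The two wires that end at $w_t$ form \emph{ring} $t$. The girth of $Q$ is $4\ell+4$.

For $j\in V(H)$, a \emph{$j$-region} is a component of the spanning subgraph of $Q$ formed by the links whose label contains $j$. For $j\in D$ the only $j$-region is $Q$. For $j\notin D$, a $j$-region contains no $r$ consecutive links of a wire. It is therefore a tree of diameter less than $2r$, and it contains at most one of $o,w_1,\dots,w_{3T}$.

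The $j$-th part of $\Gamma$ has a duplicate of $V_j$ for each $j$-region that contains a terminal, and a single vertex for every other $j$-region. For a node $a$ and $x\in V$, define the tuple $a(x)$ as follows. Its $j$-th entry belongs to the $j$-region of $a$, and is either the duplicate of $x_j$ or the single vertex of that region. In particular, we may identify $a(x)_D$ with $x_D$.

If $aa'$ is a link labelled $e$, then $a(x)_e=a'(x)_e$. Conversely, suppose that $a(x)_e=a'(x')_e$ with $a\ne a'$. For each $j\in e\setminus D$, some $j$-region contains an $a$--$a'$ path of length less than $2r$. By the girth, this is always the same path. Its labels contain $e$, and so equal $e$. Two links with a common node other than $o$ have different labels. Hence the path is a single link, or consists of two links at the hub.

The tuples $a(x)_e$ thus fall into three disjoint kinds. These are the \emph{hub tuples} $o(x)_e$, the \emph{terminal tuples} $w_t(x)_e$, and the remaining \emph{wire tuples}, each of which belongs to just one wire. We identify the terminal tuple $w_t(x)_e$ with the tuple $x_e$ on the parts of $R_t$.

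\paragraph{The edges.}
The edges of $\Gamma$ are all the hub tuples, the terminal tuples at $w_t$ that are edges of $R_t$, and the wire tuples $a(x)_e$ of the wire $(t,b)$ for all $x$ with $\sigma_t(x_D)=b$.

\begin{claim}\label{clm:copies}
The copies in $\Gamma$ are the following tuples.
\begin{enumerate}
\item $o(x)$, for all $x\in V$.
\item $w_t(x)$, where $x$ is a copy in $R_t$.
\item $a_m(x)$, where $a_m$ is an internal node of the wire $(t,b)$ and $\sigma_t(x_D)=b$. If $m=2\ell+1$, we also require that $x_{f_b}$ is an edge of $R_t$.
\end{enumerate}
\end{claim}

\begin{proof}
Among the tuples $a(x)$, the listed ones are exactly the copies. For Item 3, note that $a_m(x)$ contains a wire tuple whose class contains $D$, and this tuple determines $x_D$. It remains to show that every copy $y$ has the form $a(x)$.

Let $X_j$ be the region of $y_j$. We need a node common to all $X_j$ with $j\notin D$. For each $e\in H$, the regions $X_j$ with $j\in e$ have a common node, because $y_e$ is an edge. As $H$ is prime and $D\subseteq e_0$, it follows that the subgraph $U=\bigcup_{j\notin D}X_j$ is connected. Its diameter is less than $2r|V(H)|=2\ell$, so by the girth it is a tree.

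Suppose that the subtrees $X_j$ have no common node. By the Helly property of subtrees, two of them are disjoint. Choose a link of $U$ that separates these two, and let $e$ be its label. Let $S$ consist of $D$ and of those $j$ for which $X_j$ contains this link. Then $S\subseteq e$. Every $X_j$ with $j\notin S$ lies on one side of the link, and both sides occur. No edge of $H$ contains indices from both sides. This is a separation of $H$, a contradiction.
\end{proof}

\paragraph{The weights.}
Permuting the rings permutes the $j$-regions. A block consists of the vertices of all regions in one orbit, so each part has at most $K=4\ell+4$ blocks. Let $E(t,x)$ be the set of tuples $a(x)_e$ with $a$ in ring $t$ and $e\in H$. For an edge $y$ of $\Gamma$, let $\pi(y)$ be the probability that $y\in E(t,x)$, for uniformly random $t$ and $x$. We give $y$ the cost $\pi(y)$ if it is a terminal edge whose class avoids $i$, and the cost $M\pi(y)$ otherwise.

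These costs have the required form. A region that contains $o$ is alone in its orbit, while any other region lies in one ring and has an orbit of size $3T$. So if $y$ lies in the cell $g$ and exactly $\alpha$ of its regions avoid $o$, then $\pi(y)|g|=(3T)^{\max(\alpha-1,0)}$. Moreover, $y$ is a terminal edge exactly when each of its regions contains a terminal. Thus $|g|$ times the cost of $y$ is a positive integer that depends only on $g$ and is at most $M(3T)^k$. Cells without edges get weight $1$.

For a set $W$ of edges of $\Gamma$, let $W_t$ be its set of terminal edges at $w_t$, and let $\nu(t,x)$ be the number of its hub and wire edges in $E(t,x)$. The cost of $W$ is then
\begin{equation}\label{eq:cost}
M\cdot\E_{t,x}[\nu(t,x)]+\E_t[\cost^M(W_t)].
\end{equation}
The next claim, together with \eqref{eq:balance}, proves Lemma \ref{lem:switch} with $A=M(1+\ell\rho+\rho/3)$.

\begin{claim}
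$\tau_\omega(\Gamma)=M(1+\ell\rho)+\min_z\E_t\bigl[\cost^M(J_t^z)+\tau^M(R_t^z)\bigr]$.
\end{claim}

\begin{proof}
The hub edge $o(x)_{e_b}$ depends only on $b$ and $p=x_D$. Denote it by $y_b(p)$. On every wire $(t,b)$, it is also the edge of class $e_b$ of $a_1(x)$.

For the upper bound, fix $z$. Put into $W$ the edge $y_{1-z(p)}(p)$ for each port $p$. Let $W_t$ be the union of $J_t^z$ and an optimal cover of $R_t^z$. Finally, whenever $\sigma_t(x_D)=b\ne*$, add the edge shared by $a_m(x)$ and $a_{m+1}(x)$ on the wire $(t,b)$, for
\[
m=1,3,\dots,2\ell-1\quad\text{if }z(x_D)=b,\qquad\qquad m=2,4,\dots,2\ell\quad\text{if }z(x_D)\ne b.
\]
In the first case $a_{2\ell+1}(x)$, if it is a copy, has an edge in $J_t^z$. In the second case $a_1(x)$ contains $y_b(x_D)\in W$. So $W$ is a cover by Claim \ref{clm:copies}. Each chosen hub or wire edge determines its port, so $\nu(t,x)=1+\ell\cdot\mathbf 1[\sigma_t(x_D)\ne*]$. Now use \eqref{eq:cost}.

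For the lower bound, let $W$ be any cover. Set $z(p)=0$ if $y_0(p)\notin W$, and $z(p)=1$ otherwise. We show that for all $t$ and $x$, with $p=x_D$,
\begin{equation}\label{eq:local}
\nu(t,x)\ge1+\ell\cdot\mathbf 1[\sigma_t(p)\ne*]+\mathbf 1\bigl[x_{f_{z(p)}}\in J_t^z\setminus W_t\bigr].
\end{equation}
The copy $o(x)$ accounts for one hub edge of $W$. If $\sigma_t(p)=b\neq*$, then $a_2(x),a_4(x),\dots,a_{2\ell}(x)$ on the wire $(t,b)$ are $\ell$ edge-disjoint copies made of wire edges. This gives the first two terms.

Suppose that the last indicator is $1$, so that $\sigma_t(p)=z(p)=b$. If $y_b(p)\in W$, then by the choice of $z$ both $y_0(p)$ and $y_1(p)$ lie in $W$, and we gain a hub edge. Otherwise, consider the $\ell+1$ edge-disjoint copies $a_1(x),a_3(x),\dots,a_{2\ell+1}(x)$. Their only edges that are not wire edges are $y_b(p)$ and the terminal edge $x_{f_b}$. Neither lies in $W$, so we gain a wire edge. This proves \eqref{eq:local}.

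Averaging \eqref{eq:local} and using \eqref{eq:cost}, the cost of $W$ is at least $M(1+\ell\rho)+\E_t[\cost^M(W_t\cup J_t^z)]$. The copies in $R_t^z$ avoid $J_t^z$, so they are covered by $W_t\setminus J_t^z$. Hence $\cost^M(W_t\cup J_t^z)\ge\cost^M(J_t^z)+\tau^M(R_t^z)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

For an $H$-graph $R$, let $\den(R)$ be the fraction of tuples in $V$ that are copies. Put
\[
\eps_H(\delta)=\sup\{\tau(R):\den(R)\le\delta\},\qquad \eps^*(\delta)=\max_{H\in\HH}\eps_H(\delta).
\]
The $H$-graph of Lemma \ref{lem:RS} has $\tau(R)=\beta$ and $\den(R)\le1/n$. So for small $\delta$,
\begin{equation}\label{eq:behrend}
\eps^*(\delta)\ge e^{-O(\sqrt{\log(1/\delta)})}.
\end{equation}
We first show that the prime patterns control the removal lemma for $\F$.

\begin{lemma}\label{lem:prime}
There is $C_1$ such that $\eps_\F(\delta^{-C_1})\le C_1\eps^*(\delta)$ for all small $\delta$.
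\end{lemma}

\begin{proof}
If a pattern $H$ has a separation $A\cup S\cup B$, then
\begin{equation}\label{eq:sep}
\eps_H(\delta^3)\le\eps_{H[A\cup S]}(\delta)+\eps_{H[B\cup S]}(\delta)+\delta.
\end{equation}
To see this, let $\den(R)\le\delta^3$. Call $x\in V_{A\cup S}$ \emph{good} if $x_e\in R_e$ for every edge $e\subseteq A\cup S$ of $H$. For $y\in V_S$, let $d_A(y)$ be the fraction of the extensions of $y$ to $A\cup S$ that are good, and define $d_B$ in the same way. Then $\den(R)=\E_y[d_A(y)d_B(y)]$, so at most a $\delta$-fraction of the $y$ have $d_A(y),d_B(y)>\delta$. The copies that extend these $y$ can be covered at cost at most $\delta$, using a class that contains $S$.

The good $x$ with $d_A(x_S)\le\delta$ have density at most $\delta$. They are the copies in some $H[A\cup S]$-graph, because each defining condition involves only coordinates in one edge of this trace. Take a cover of cost at most $\eps_{H[A\cup S]}(\delta)$. Replace each of its edges, of class $e\cap(A\cup S)$ say, by all its extensions in $R_e$. This does not increase the cost, and covers all copies $x$ in $R$ with $d_A(x_S)\le\delta$. Doing the same for $B$ proves \eqref{eq:sep}.

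If $H$ is a single edge, then $\eps_H(\delta)\le\delta$. Also, $\delta\le\eps^*(\delta)$ by \eqref{eq:behrend}, and a trace of a trace is a trace. So \eqref{eq:sep} and induction on $h$ give
\begin{equation}\label{eq:traces}
\eps_H(\delta^{3^h})\le3^h\eps^*(\delta)
\end{equation}
for every $h$-vertex trace $H$ of a minimal core, including the core itself.

Now let $G$ have $n$ vertices, with $\rem_\F(G)=\eps n^k$ and $\den(F,G)\le\delta^{C_1}$ for all $F\in\F$. By taking a maximal edge-disjoint collection, we find $\Omega(\eps n^k)$ edge-disjoint copies of some $F'\in\F$. Let $F$ be minimal with $F\to F'$, and let $L$ be its core. Let $R$ be the $L$-graph whose parts all equal $V(G)$ and whose edges are the tuples that form edges of $G$. Our copies of $F'$ give edge-disjoint copies in $R$, so $\tau(R)=\Omega(\eps)$.

Finally, $F$ is contained in the $k$-graph obtained from $L$ by replacing each vertex by $f=|V(F)|$ clones. Applying Jensen's inequality once for each vertex of $L$ gives $\den(F,G)\ge\den(R)^{f^{|V(L)|}}$. For large $C_1$, the lemma now follows from \eqref{eq:traces}.
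\end{proof}

\subsection{Sampling Ports}

Fix an $H$-graph $R$ and $i\in V(H)$, and let $P=V_{D\setminus\{i\}}$, which is a single point if $D=\{i\}$. In this section we write ports as pairs $(v,p)\in V_i\times P$.

Let $Y$ be a set of edges whose classes avoid $i$. Let $c_Y(v,p)\in[0,1]$ be the least cost of covering, by edges through $(v,p)$, those copies through $(v,p)$ that $Y$ misses. Here an edge of class $e$ costs $1/|V_{e\setminus D}|$. For $\lambda:V_i\times P\to[0,\infty)$ put
\[
\Phi(\lambda)=\min_Y\Bigl(\cost(Y)+\frac1{|P|}\sum_{v,p}\lambda(v,p)c_Y(v,p)\Bigr).
\]
Then $\Phi$ is concave, and is $1$-Lipschitz for the norm $\|\lambda\|=\frac1{|P|}\sum_{v,p}|\lambda(v,p)|$.

Suppose that $R'$ is obtained from $R$ by replacing $V_i$ by a set $U$, keeping the classes that avoid $i$, and making each port $(u,p)$ either empty or a clone of a port $(v,p)$ of $R$ with the same $p$. Let $\mu(v,p)$ be the number of clones of $(v,p)$. Once $Y$ is chosen, the different ports give independent covering problems. Hence
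\begin{equation}\label{eq:clone}
\tau^M(R')=\Phi(M\mu/|U|).
\end{equation}

To \emph{resample $V_i$ to size $s$}, take $U=[s]$ and make each $(u,p)$ a clone of $(v,p)$ for an independent uniform $v\in V_i$. The result $R'$ satisfies $\E[\den(R')]=\den(R)$. Write $d(s)=\E[\tau(R')]$. Each $\mu(v,p)/s$ has mean $1/|V_i|$ and variance at most $1/(s|V_i|)$, so
\begin{equation}\label{eq:large}
|d(s)-\tau(R)|\le\sqrt{|V_i|/s}.
\end{equation}

The next lemma finds a scale at which halving the sample matters. Selecting a dyadic scale and sampling is also the method used in \cite{FL,FZ} for triangles.

\begin{lemma}\label{lem:scale}
For every small $\delta$ there are $H\in\HH$, a vertex $i\in V(H)$, an even $s\ge\delta^{-\Omega(1)}$, and an $H$-graph with parts of size at most $s$, such that
$d(s)-d(s/2)\ge(\eps^*(\delta)/\log s)^5$.
\end{lemma}

\begin{proof}
Put $\eps=\eps^*(\delta)$, and take $H\in\HH$ and an $H$-graph with $\den\le\delta$ and $\tau\ge3\eps/4$. Let $h=|V(H)|$ and $j_0=\lfloor\log_2(1/\delta)/(2h)\rfloor$. Resample the parts, one after another, to size $2^J$. By \eqref{eq:large}, if $J>j_0$ is large enough then this lowers $\E[\tau]$ by at most $\eps/8$. Then, for $j=J,J-1,\dots,j_0+1$, resample each part in turn to size $2^{j-1}$. At the end, $\E[\tau]$ is at most the expected number of copies. This is at most $\delta2^{hj_0}\le\sqrt\delta\le\eps/8$, by \eqref{eq:behrend}.

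Since $\sum_{j\ge2}j^{-2}<1$, some step $(j,i)$ lowers $\E[\tau]$ by at least $\gamma_0=\eps/(2hj^2)$. So some outcome $R$ of the earlier steps satisfies $\tau(R)-d(2^{j-1})\ge\gamma_0$, and its parts have size at most $2^j$. With $m=\lceil2\log_2(2/\gamma_0)\rceil$, inequality \eqref{eq:large} gives $d(2^{j+m})\ge\tau(R)-\gamma_0/2$. Hence some $s\in\{2^j,\dots,2^{j+m}\}$ satisfies
\[
d(s)-d(s/2)\ge\frac{\gamma_0}{2m+2}\ge\gamma_0^2\ge\left(\frac{\eps}{\log s}\right)^5 .
\]
In the last two inequalities we used that $s\ge2^j\ge\delta^{-1/(2h)}$ and that $\delta$ is small.
\end{proof}

\subsection{The Reduction}

\begin{lemma}\label{lem:random}
Let $H\in\HH$ and $i\in V(H)$. Let $s$ be even, and let $R$ be an $H$-graph with parts of size at most $s$ and with $d(s)-d(s/2)\ge\gamma\ge2/\sqrt s$. There are numbers $\vartheta$ and $\zeta=\Theta(\gamma^2)$ such that the following holds. Every instance $X$ of Theorem \ref{thm:BK} with at most $s$ edges gives a random switching system $\Sys$ with $M=O(\gamma^{-2})$, $T=O(\gamma^{-6})$ and parts of size at most $Ms$, which with probability at least $0.8$ satisfies
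\[
\val(\Sys)\ge\vartheta+\zeta\ \text{ if }\mc(X)\le\alpha_0,\qquad\quad\val(\Sys)\le\vartheta-\zeta\ \text{ if }\mc(X)\ge\alpha_1 .
\]
The distribution of the random choices depends on $X$ only through $e(X)$. Given $R$, $X$ and these choices, $\Sys$ can be computed in time $\poly(s)$.
\end{lemma}

\begin{proof}
We begin by interpolating between $d(s)$ and $d(s/2)$. Let $\alpha\in[0,1]^P$. For each $p\in P$ draw $s$ independent uniform vertices of $V_i$. Independently give each draw multiplicity $0$, $1$ or $2$ with probabilities $\alpha_p/2$, $1-\alpha_p$ and $\alpha_p/2$. Let $s\lambda(v,p)$ be the total multiplicity of $v$ among the draws for $p$, and put $\varphi(\alpha)=\E[\Phi(\lambda)]$. As $\Phi$ is concave, $\varphi$ is non-increasing in each $\alpha_p$.

Identify a number in $[0,1]$ with a constant vector. The obvious coupling shows that $\varphi$ is $1$-Lipschitz on $[0,1]$, and clearly $\varphi(0)=d(s)$. For $\alpha=1$, the number of draws of multiplicity $2$ for each $p$ is binomial, and its expected distance from $s/2$ is at most $\sqrt s/2$. So $\varphi(1)\le d(s/2)+1/\sqrt s$, and $\varphi(0)-\varphi(1)\ge\gamma/2$.

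Put $w=\gamma/8$. Then $\varphi(w)-\varphi(1-w)\ge\gamma/4$. The interval $[w,1-w]$ is covered by $O(1/\gamma)$ intervals $[\eta+w\alpha_0,\eta+w\alpha_1]$ with $0\le\eta\le1-w$. So we can fix such an $\eta$, a number $\vartheta$, and $\zeta=\Theta(\gamma^2)$ with $\zeta\le1$, for which
\begin{equation}\label{eq:window}
\varphi(\eta+w\alpha_0)\ge\vartheta+3\zeta,\qquad\varphi(\eta+w\alpha_1)\le\vartheta-3\zeta.
\end{equation}

We now construct $\Sys$. Replace $X$ by a disjoint union of copies of itself so that $100s/\zeta\le e(X)\le101s/\zeta$. This preserves $\mc(X)$. Let $M=\lceil204/\zeta\rceil$ and $T=\lceil16M/\zeta^2\rceil$. Let $U$ be a set of size $Ms$ that contains $V(X)$ and $[s]\times\{1,2\}$ as disjoint subsets. Each $R_t$ has $U$ in place of $V_i$, and agrees with $R$ on the classes that avoid $i$.

Independently for each \emph{slot} $(t,a,p)\in[T]\times[s]\times P$, choose a uniform $v\in V_i$ and, independently of $v$, one of the following options.
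\begin{itemize}
\item With probability $w$, the slot receives a uniformly random oriented edge $(u,u')$ of $X$. It asks that the ports $(u,p)$ and $(u',p)$ of $R_t$ be clones of $(v,p)$, with $\sigma_t(u,p)=0$ and $\sigma_t(u',p)=1$.
\item With probabilities $\eta/2$, $1-\eta-w$ and $\eta/2$, the slot receives the number $m=0$, $1$ or $2$, respectively. It asks that the ports $((a,j),p)$ of $R_t$ with $1\le j\le m$ be clones of $(v,p)$, with $\sigma_t=*$.
\end{itemize}
Discard every slot whose edge meets the edge of another slot with the same $t$ and $p$, and grant the requests of the remaining slots. All other ports are empty and have $\sigma_t=*$. This defines $\Sys$. An edge of $X$ meets at most five edges, itself included, so a slot is discarded with probability at most $5s/e(X)\le\zeta/20$. By Markov's inequality, with probability at least $0.9$ at most a $\zeta/2$-fraction of the slots is discarded.

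Fix $z:U\times P\to\{0,1\}$. The \emph{multiplicity} of a slot, discarded or not, is $\mathbf 1[z(u,p)=1]+\mathbf 1[z(u',p)=0]$ in the first case above and $m$ in the second. Let $s\lambda_t^z(v,p)$ be the total multiplicity of the slots $(t,a,p)$ that chose $v$, and let $Z(z)=\frac1T\sum_t\Phi(\lambda_t^z)$. The multiplicity of a slot that is not discarded is the number of its clones that are on. So on the event above, \eqref{eq:clone} and the Lipschitz property give
\begin{equation}\label{eq:discard}
\Bigl|\frac1T\sum_t\tau^M(R_t^z)-Z(z)\Bigr|\le\zeta\qquad\text{for all }z.
\end{equation}

Let $\chi_p$ be the fraction of the edges of $X$ that are cut by $z(\cdot,p)$. An uncut edge gives multiplicity $1$, and a cut edge gives $0$ or $2$ according to its orientation. Hence $\E[Z(z)]=\varphi\bigl((\eta+w\chi_p)_{p\in P}\bigr)$. By monotonicity,
\[
\min_z\E[Z(z)]=\varphi(\eta+w\cdot\mc(X)).
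\]
Changing one slot changes $Z(z)$ by at most $4/(Ts|P|)$. By McDiarmid's inequality,
\[
\Pr\bigl[\,|Z(z)-\E[Z(z)]|>\zeta\,\bigr]\le2e^{-\zeta^2Ts|P|/8}\le2e^{-2Ms|P|}.
\]
There are $2^{Ms|P|}$ choices of $z$, so with probability at least $0.9$ no such deviation occurs. Together with \eqref{eq:discard}, this shows that with probability at least $0.8$ we have $|\val(\Sys)-\varphi(\eta+w\cdot\mc(X))|\le2\zeta$. The lemma follows from \eqref{eq:window} and monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that the conclusion fails for arbitrarily large $q$, and fix such a $q$. Put $\delta=q^{-1/C_1}$, so that $\eps_\F(q)\le C_1\eps^*(\delta)$ by Lemma \ref{lem:prime}. Take $H$, $i$, $R$ and $s\ge q^{\Omega(1)}$ from Lemma \ref{lem:scale}, and put $\gamma=(\eps^*(\delta)/\log s)^5$. As $q$ grows we have $\gamma\to0$, and $\gamma=s^{-o(1)}$ by \eqref{eq:behrend}. So Lemma \ref{lem:random} applies, and $n=s^2$ bounds $M$, $T$ and the part sizes of its switching systems.

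Let $N=s^{C_2}$, where the integer constant $C_2\ge C_1$ is so large that $N\ge q$ and Corollary \ref{cor:switch} applies. By the choice of $q$,
\[
\err(N)<\left(\frac{\eps_\F(q)}{\log N}\right)^{30k+25}\le\left(\frac{\eps^*(\delta)}{\log s}\right)^{30k+25}=\gamma^{6k+5}.
\]
One run of the algorithm on an $N$-vertex input therefore determines $\val(\Sys)$ within
\[
O(MT^k\gamma^{6k+5})+s^{-2}=O(\gamma^3)<\zeta/2.
\]
Comparing the result with $\vartheta$, rounded to $O(\log s)$ bits, solves the problem of Theorem \ref{thm:BK} for graphs with at most $s$ edges, with probability at least $0.8$.

There are $2^{\poly(s)}$ such instances. As in Adleman's argument \cite{Adleman}, we repeat the test $\poly(s)$ times, take the majority, and fix for each value of $e(X)$ random choices that work for all instances. We hard-wire these choices, together with $R$ and the parameters. The result is a circuit whose size is polynomial in $s$ and in the running time of the algorithm on $s^{C_2}$ vertices.

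By Theorem \ref{thm:BK}, we obtain circuits of this size for SAT on inputs of length $m=\lfloor s^{c_1}\rfloor$, where $c_1>0$ is an absolute constant. Since $s\ge q^{\Omega(1)}$, this happens for infinitely many $m$. The size is $2^{O(s^{C_2\kappa})}$, which contradicts (H) if $\kappa<c_1\kappa_0/C_2$. If the algorithm runs in polynomial time, then the size is $\poly(m)$, which contradicts the weaker assumption.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:alg}}

We use a sampling lemma for optimization problems whose variables are indexed by $k$-sets. For $k=1$ it is the familiar sampling theorem for dense constraint satisfaction problems \cite{AFKK}. We regard a $0$-graph as a single bit.

\begin{lemma}\label{lem:sample}
For all integers $h>k\ge0$ there are $C,c>0$ such that the following holds. Let $V$ be a set of size $n$, and for each $h$-subset $A\subseteq V$ let $\Psi_A$ be a function from the $k$-graphs on $A$ to $[0,1]$. For $S\subseteq V$ with $|S|\ge h$, let $\opt(S)$ be the minimum, over $k$-graphs $Y$ on $S$, of the average of $\Psi_A(Y[A])$ over the $h$-subsets $A\subseteq S$. Let $o_s$ be the average of $\opt(S)$ over all $s$-subsets $S$. Then $0\le\opt(V)-o_s\le Cs^{-c}$ for $h\le s\le n$.
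\end{lemma}

\begin{proof}
Restricting an optimal $Y$ shows that $o_s\le\opt(V)=o_n$. For the upper bound we use induction on $k$. It suffices to find $0<c<1$ such that $o_{s+1}-o_s\le O(u^{-c}/s)$ for $h\le s<n$, where $u=\min(s,n-s)$. Indeed, the sum of these bounds from $s$ to $n-1$ is $O(s^{-c})$.

Let $S$ be a random $s$-set, and let $Y$ be optimal for $S$. For $X\subseteq S$ and $v\notin X$, let $g(X,v)$ be the minimum, over all ways of adding edges that contain $v$ to $Y[X]$, of the average of $\Psi_{A\cup\{v\}}$ over the $(h-1)$-subsets $A\subseteq X$. Extending $Y$ to a random vertex $v\notin S$ gives
\[
o_{s+1}-o_s\le\frac h{s+1}\bigl(\E[g(S,v)]-o_s\bigr).
\]
This is enough when $u$ is bounded. So we may assume that $t=\lceil u^{1/(2k+2)}\rceil$ satisfies $h\le t\le u/2$.

Let $X$ be a random $t$-subset of $S$. The induction hypothesis for $(h-1,k-1)$ gives $\E[g(S,v)]\le\E[g(X,v)]+O(t^{-c'})$ for some $c'>0$. For $k=0$ this holds with no error, since there are no edges to add. Next, a random $a\in S\setminus X$ satisfies $\E[g(X,a)]\le o_s$, as we may add the edges of $Y$ that contain $a$.

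It remains to compare $a$ with $v$. Condition on $X$. The function $g(X,\cdot)$ is determined by $Y[X]$, so it is one of at most $2^{t^k}$ fixed functions on $V\setminus X$. Each of $S\setminus X$ and $V\setminus S$ is a uniformly random subset of $V\setminus X$ of a given size, which is at least $u/2$. By Hoeffding's inequality for sampling without replacement and a union bound, the largest difference between the averages of one of these functions over the two sets has expectation $O(\sqrt{t^k/u})=O(u^{-1/4})$. Hence $\E[g(S,v)]-o_s\le O(t^{-c'}+u^{-1/4})$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Let $V=V(G)$ and $h=\max_{F\in\F}|V(F)|>k$. For a $k$-graph $Y$ on an $h$-set $A$, let $\Psi_A(Y)$ be the fraction of the $k$-subsets of $A$ that are edges of $G$ but not of $Y$, plus a penalty of $2q$ if $Y$ contains a member of $\F$. Apply Lemma \ref{lem:sample} to the functions $\Psi_A/(2q+1)$ and rescale. This gives $s=\poly(q)$ with $s\ge2qh^2$ such that $|\opt(V)-o_s|\le1/q$ whenever $N\ge s$. If $N<s$, we compute $\rem_\F(G)$ by brute force. Otherwise we compute $o_s$ by brute force and output $o_s\binom Nk$. The running time is $N^{\poly(q)}$.

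Taking $Y$ to be a largest $\F$-free spanning subgraph of $G$ shows that $\opt(V)\binom Nk\le\rem_\F(G)$. Conversely, let $Y$ attain $\opt(V)$. The empty $k$-graph has value at most $1$, so at most a $1/(2q)$-fraction of the $h$-sets incur the penalty. Hence $\den(F,Y)\le1/(2q)+h^2/N\le1/q$ for all $F\in\F$, and
\[
\rem_\F(G)\le|E(G)\setminus E(Y)|+\rem_\F(Y)\le\opt(V)\binom Nk+\eps_\F(q)N^k.
\]
So the output is within $(\eps_\F(q)+1/q)N^k$ of $\rem_\F(G)$.
\end{proof}

\end{document}
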